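\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^{3\times 3}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
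\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Rates for local minimizers of prestrained rods]{On the rate of convergence of local minimizers of prestrained thin elastic rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cicalese, Ruf and Solombrino proved that strict local minimizers of the bending-torsion energy of a prestrained rod are limits of local minimizers of the three-dimensional energy, if the latter is weakly lower semicontinuous. We replace this statement by a stability inequality which holds for all nearby deformations and needs no lower semicontinuity. For energy densities that are smooth near the rotations, it shows that three-dimensional minimizers lie within $O(h)$ of every rod equilibrium with positive second variation, where $h$ is the thickness, up to the error in the data. This rate is optimal. The cross section is only Lipschitz, the prestrain is only bounded, and the density may be infinite. Degenerate minimizers and isolated compact sets of minimizers are approached at an algebraic rate, which is exactly $h^{1/3}$ at the Euler load. Two examples show that exact local minimizers need not exist without lower semicontinuity, and need not be unique with it.
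\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kirchhoff's theory describes a slender elastic body by a curve carrying an orthonormal frame. Its derivation from three-dimensional nonlinear elasticity by $\Gamma$-convergence is due to Mora and M\"uller \cite{MM1} and rests on the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. It has been extended to prestrained rods \cite{CRS,KO,BNS}, to equilibria \cite{MM2,DM,Pa} and, recently, to evolutions \cite{NR}. These results are proved by compactness, so they do not tell how far a body of given thickness is from the rod that models it. Error estimates are available in linearized elasticity (see for instance \cite{Gr}), and Mielke \cite{Mi} compared the two nonlinear theories by a centre manifold reduction for solutions whose strain is uniformly small. We are not aware of a rate of convergence for minimizers of the nonlinear energy.\\

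We consider this question in the setting of Cicalese, Ruf and Solombrino \cite{CRS}. A rod of thickness $h$ is rescaled to $\Omega=(0,L)\times S$, where $S$ is a Lipschitz domain, and has the energy
\begin{equation*}
E_h(v)=\int_\Omega W(\nabla_hv\,A_h)\dd x-\int_\Gamma\la f_h,v\ra\dd\mathcal H^2 .
\end{equation*}
The prestrain $A_h=I+O(h)$ is measurable, the terminal load $f_h$ is of order $h^2$ in $L^2$, and one or both end sections are kept rigid. The functionals $E_h/h^2$ $\Gamma$-converge to a Kirchhoff energy $E_0$, defined on frames $R\in W^{1,2}((0,L),SO(3))$. The main result of \cite{CRS} (Theorems 4.2 and 4.7 there), in the spirit of Kohn and Sternberg \cite{KS}, is the following. If $E_h$ is weakly lower semicontinuous and $R$ is a strict local minimizer of $E_0$, for example a critical point with positive second variation, then $E_h$ has local minimizers $v_h$ with $\nabla_hv_h\to R$ in $L^2$. It is applied to hemihelices in \cite{CRS2}.

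The statement one would like to have is that, with no semicontinuity assumption, near each $R$ with positive second variation there exists a unique local minimizer of $E_h$, at distance $O(h)$ from $R$. We prove that the rate is true and that existence and uniqueness are false.\\

Our main result is Theorem \ref{main}. Let $\cK$ be an isolated compact set of local minimizers of $E_0$, and let $m_h$ be the infimum of $E_h$ on a small neighborhood of $\cK$, whose size does not depend on $h$. We find $q\ge2$ such that \emph{every} $v$ in this neighborhood satisfies
\begin{equation}\label{intro-main}
\dist_{L^2}(\nabla_hv,\cK)\le C\Big(\frac{E_h(v)-m_h}{h^2}\Big)^{1/q}+C\e_h^{1/(q-1)} .
\end{equation}
One can take $q=2$ if the second variation is positive. The explicit quantity $\e_h$, defined in \eqref{eps}, tends to zero under the assumptions of \cite{CRS}. It is of order $h$ if $W$ is $C^3$ near $SO(3)$, $A_h=I+h\overline A+O(h^2)$ with any $\overline A\in L^\infty$, and $f_h=h^2f$. This covers the rectangular two-layer strips studied in \cite{CRS,CRS2}. When $E_h$ is lower semicontinuous, $m_h$ is attained and \eqref{intro-main} gives the theorems of \cite{CRS} with a rate. The set $\cK$ may also be an orbit of a symmetry group, or the set of all global minimizers.

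Two obstacles stand in the way of the rate $h$. Because of boundary layers, the minimal energies are expected to differ at order $h$, and an error of this size in the energy gives only $\sqrt h$ for the minimizers. Moreover, the strain may be unbounded near edges and $W$ obeys no upper bound, so that minimizers are not known to solve the Euler--Lagrange equations (see \cite{Ba}). We therefore use no information on minimizers at all. In suitable coordinates the strain is almost linear even for large rotations, and we solve the linear three-dimensional problem exactly, boundary layers included. Its solution can be truncated at a cost of order $h^2$ as soon as it belongs to $L^4$ in the bulk and to $L^3$ near the ends. These are just the exponents provided by the theory of the traction problem in Lipschitz domains \cite{DKV,GSS}. Convexity of $W$ relative to small strains then yields a lower bound for arbitrary deformations. The outcome is Theorem \ref{comparison}, a quantitative form of $\Gamma$-convergence for energy \emph{differences}.\\

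Section \ref{sec-opt} shows what cannot be improved. The rate $h$ is optimal for every non-constant $R$. The rate $h^{1/3}$, which \eqref{intro-main} gives for a cantilever at the Euler load, is optimal too. In Theorem \ref{nonexistence} we exhibit a real-analytic density for which $E_h$ has no local minimizer for any $h$, although $E_0$ has a non-degenerate minimizer. Hence lower semicontinuity cannot be removed from the theorems of \cite{CRS} as they are stated. In Theorem \ref{nonuniqueness} uniqueness fails for a polyconvex isotropic material. Both examples use concentrated loads, which the assumptions of \cite{CRS} allow. We do not decide these two questions for uniformly bounded $f_h/h^2$.

\section{Notation and preliminaries on the model}

We write $\la\cdot,\cdot\ra$ and $F:G$ for the scalar products in $\R^3$ and in the space $\M$ of real matrices, and we set $\bar x=x_2e_2+x_3e_3$. For $\theta\in\R^3$, $\theta^\times$ is the matrix of $w\mapsto\theta\times w$. The curvature $\kappa_R$ of $R\in W^{1,2}((0,L),SO(3))$ is defined by $\kappa_R^\times=R^TR'$. It satisfies
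\begin{equation}\label{product}
\kappa_{QR}=\kappa_R+R^T\kappa_Q .
\end{equation}
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and functions of $x_1$ are regarded as functions on $\Omega$. We also use the weak norm $\|\kappa\|_*=\max_{0\le t\le L}|\int_0^t\kappa|$. Results of \cite{CRS} are quoted with the numbering of the arXiv version.

\subsection{The three-dimensional energy}
The assumptions are those of \cite{CRS}. The cross section $S\subset\R^2$ is a bounded connected Lipschitz domain of unit area with $\int_Sx_2=\int_Sx_3=\int_Sx_2x_3=0$. We put $\Omega=(0,L)\times S$, $\Gamma=\{0,L\}\times S$ and $\nabla_hv=(\partial_1v\,|\,h^{-1}\partial_2v\,|\,h^{-1}\partial_3v)$. The Borel function $W:\M\to[0,+\infty]$ satisfies
\begin{itemize}
\item[(i)] $W(QF)=W(F)$ for all $Q\in SO(3)$;
\item[(ii)] $W(I)=0$ and $W(F)\ge c_W\dist^2(F,SO(3))$ for some $c_W>0$;
\item[(iii)] $W$ is of class $C^2$ near $SO(3)$.
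\end{itemize}
Let $\LL=D^2W(I)$ and $Q_3(G)=\LL G:G$. This form depends only on $\sym G$ and is positive definite on symmetric matrices. By (iii) we can fix a continuous, increasing, concave function $\omega$ on $[0,\infty)$, with $\omega(0)=0$ and $\omega(t)\ge t$, such that
\begin{equation*}
|D^2W(I+G)-\LL|\le C\omega(|G|)\quad\text{for small }|G| .
\end{equation*}
If $W$ is $C^3$ near $SO(3)$ we take $\omega(t)=t$. The prestrain $A_h=I+hB_h$ and the load satisfy
\begin{gather}
\|B_h\|_\infty+\|h^{-2}f_h\|_{L^2(\Gamma)}\le C_0,\label{bounds}\\
B_h\to\overline A\ \text{ a.e.},\qquad h^{-2}f_h\rightharpoonup f\ \text{ in }L^2(\Gamma).\label{limits}
\end{gather}
Unless stated otherwise, positive constants $c,C$ depend only on $W,\omega,S,L,C_0$ and on their subscripts.

The energy $E_h$ of the introduction is considered on the set $\cA_h$ of all $v\in W^{1,2}(\Omega,\R^3)$ such that
\begin{equation}\label{bc}
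v(0,\cdot)=hM_0\bar x,\qquad v(L,\cdot)-\int_Sv(L,\cdot)=hM_L\bar x
\end{equation}
for some $M_0\in\mathcal M_0$ and $M_L\in\mathcal M_L$. Each of the sets $\mathcal M_0,\mathcal M_L$ is a single rotation (clamping), the group of rotations fixing $e_1$ (weak clamping), or $SO(3)$. An end on which \eqref{bc} is imposed is called rigid. The second condition may be omitted, in which case the end $x_1=L$ is called free and we set $\mathcal M_L=SO(3)$. This includes all boundary conditions of \cite{CRS}. The admissible frames form the set
\begin{equation*}
\hA=\{R\in W^{1,2}((0,L),SO(3)):\ R(0)\in\mathcal M_0,\ R(L)\in\mathcal M_L\}.
\end{equation*}

\subsection{The limit energy}
We endow $L^2(S,\M_{sym})$ with the scalar product $\int_S\LL G:G'$. By Korn's inequality, the fields $\sym(a|\partial_2\alpha|\partial_3\alpha)$ with $a\in\R^3$ and $\alpha\in W^{1,2}(S,\R^3)$ form a closed subspace. For $\kappa\in\R^3$, let $\se[\kappa]$ be the component of $\sym((\kappa\times\bar x)\otimes e_1)$ orthogonal to it. This is the Saint-Venant strain of curvature $\kappa$. The symmetric matrix $\CC$ given by $\la\CC\kappa,\kappa\ra=\int_SQ_3(\se[\kappa])$ is positive definite \cite[Proposition 3.4]{CRS}.

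For $G\in L^2(S,\M)$ we define $\sk(G)\in\R^3$ by requiring that $\se[\sk(G)]$ be the orthogonal projection of $\sym G$ onto $\se[\R^3]$. Then
\begin{gather}
\sk(\se[\kappa])=\sk\big((a+\kappa\times\bar x\,|\,\partial_2\alpha\,|\,\partial_3\alpha)\big)=\kappa,\label{k1}\\
\int_S\LL\se[\kappa]:G=\la\CC\kappa,\sk(G)\ra,\qquad\int_SQ_3(G)\ge\la\CC\sk(G),\sk(G)\ra.\label{k2}
\end{gather}
The intrinsic curvatures and the resultant forces are
\begin{equation*}
k_h=-\sk(B_h),\quad k=-\sk(\overline A),\quad\ff_h=h^{-2}\int_Sf_h(L,\cdot),\quad\ff=\int_Sf(L,\cdot),
\end{equation*}
where $\sk$ acts on each section. Completing the square in the cell formula of \cite{CRS}, one finds that, up to an additive constant, the $\Gamma$-limit of $E_h/h^2$ is
\begin{equation}\label{E0}
E_0(R)=\int_0^L\tfrac12\la\CC(\kappa_R-k),\kappa_R-k\ra-\la\ff,Re_1\ra\dd x_1,\qquad R\in\hA .
\end{equation}
With the moment $m=\CC(\kappa_R-k)$ and $d=\kappa_P-\kappa_R$ we have
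\begin{equation}\label{diff}
E_0(P)-E_0(R)=\int_0^L\la m,d\ra+\tfrac12\la\CC d,d\ra-\la\ff,(P-R)e_1\ra\dd x_1 .
\end{equation}
Errors will be measured by
\begin{equation}\label{eps}
\e_h=\omega(h)+\|k_h-k\|_*+|\ff_h-\ff| .
\end{equation}
Note that $\e_h\ge h$, and that $\e_h\to0$ by \eqref{limits}.

The next lemma prescribes the curvature of a frame without changing its boundary values.

\begin{lemma}\label{ode}
Let $P\in\hA$ and $\kappa\in L^2((0,L),\R^3)$ satisfy $\|\kappa_P\|_2+\|\kappa\|_2\le M$. Then there is $\tilde P\in\hA$ with the same end values as $P$ and
\begin{equation*}
\|\tilde P-P\|_\infty+\|\kappa_{\tilde P}-\kappa\|_\infty\le C_M\|\kappa-\kappa_P\|_* .
\end{equation*}
\end{lemma}

\begin{proof}
Let $P_1$ have curvature $\kappa$ and $P_1(0)=P(0)$. Integrating the identity $(P_1P^T)'=P_1(\kappa-\kappa_P)^\times P^T$ by parts gives $\|P_1-P\|_\infty\le C_M\|\kappa-\kappa_P\|_*$. Write $P(L)=\exp(\theta^\times)P_1(L)$ with $|\theta|\le C|P(L)-P_1(L)|$. By \eqref{product}, the frame $\tilde P=\exp(x_1\theta^\times/L)P_1$ has curvature $\kappa+P_1^T\theta/L$, and the claim follows.
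\end{proof}

\section{Quantitative comparison of the energies}\label{sec-comp}

In this section we use \eqref{bounds} but not \eqref{limits}. Thus $(k,\ff)$ may be any element of $L^\infty((0,L),\R^3)\times\R^3$, with $E_0$ and $\e_h$ given by \eqref{E0} and \eqref{eps}. We assume $h\le\min\{1,L/3\}$.

\subsection{Decomposition of deformations}
As in Blanchard and Griso \cite{BG}, we split a deformation into a rigid motion of each section and a warping. We normalize the warping differently, by means of the Saint-Venant stresses. Related weighted averages occur in linear beam theory \cite{LS}.

For $\beta\in L^2(S,\R^3)$ let $\Theta(\beta)=\sk(\beta\otimes e_1)$. By \eqref{k1}, $\Theta(a+\theta\times\bar x)=\theta$. Hence
\begin{equation*}
\Pi\beta=\beta-\int_S\beta-\Theta(\beta)\times\bar x
\end{equation*}
is a bounded projection onto $N=\{\beta:\int_S\beta=0,\ \Theta(\beta)=0\}$, and its kernel consists of the fields $a+\theta\times\bar x$.

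Let $X$ be the space of triples $\xi=(\kappa,a,\beta)$ with $\kappa,a\in L^2((0,L),\R^3)$ and $\beta\in W^{1,2}(\Omega,\R^3)$, such that $\beta(x_1,\cdot)\in N$ for all $x_1$ and $\beta=0$ on the rigid ends. We set
\begin{gather*}
|\xi|=|\kappa|+|a|+|\beta|+|h\nabla_h\beta|,\qquad\|\xi\|=\big\||\xi|\big\|_2,\\
\cG\xi=(a+\kappa\times\bar x)\otimes e_1+h\nabla_h\beta,\qquad\cN\xi=\cG\xi+h(\kappa\times\beta)\otimes e_1 .
\end{gather*}
Since $\Theta(\partial_1\beta)=0$, our normalization gives the exact identity
\begin{equation}\label{exact}
\sk(\cG\xi)=\kappa .
\end{equation}
We often use the stretched variable $z=(x_1/h,x_2,x_3)\in Z=(0,\ell)\times S$, $\ell=L/h$, in which $h\nabla_h$ is the usual gradient. A unit slab is a set $(s,s+1)\times S\subset Z$. We fix a covering of $Z$ by unit slabs $Z_j$ with overlap at most two. The trace inequality on unit slabs gives
\begin{equation}\label{trace}
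\sup_{x_1}\|\beta(x_1,\cdot)\|_{L^2(S)}\le Ch^{-1/2}\|\xi\|,\qquad\big\|h|\kappa||\beta|\big\|_2\le Ch^{1/2}\|\xi\|^2 .
\end{equation}

Let $\mathcal V$ be the space of those $u\in W^{1,2}(Z,\R^3)$ which on each rigid end agree with an infinitesimal rigid displacement.

\begin{lemma}\label{korn}
The relations
\begin{equation}\label{lin}
u=U(z_1)+\theta(z_1)\times\bar z+\beta,\qquad\partial_{z_1}\theta=\kappa,\qquad\partial_{z_1}U=a+\theta\times e_1
\end{equation}
identify $X$ with $\mathcal V$ modulo infinitesimal rigid displacements, and $\sym\nabla u=\sym\cG\xi$. On every unit slab $Z'$, for $2\le p\le4$,
\begin{equation*}
\big\||\xi|\big\|_{L^p(Z')}\le C\|u\|_{W^{1,p}(Z')},\qquad\big\||\xi|\big\|_{L^2(Z')}\le C\|\sym\cG\xi\|_{L^2(Z')} .
\end{equation*}
\end{lemma}

\begin{proof}
From \eqref{lin} we get $\nabla u=\theta^\times+\cG\xi$. The inverse map is $U=\int_Su$, $\theta=\Theta(u)$, $\beta=\Pi u$, which yields the first estimate. The triple $\xi$ vanishes exactly for infinitesimal rigid displacements. So the second estimate follows from the first one and Korn's inequality on $Z'$.
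\end{proof}

Given a frame $P$ and $\xi=(\kappa_P,a,\beta)\in X$, we define
\begin{equation*}
v[P,\xi](x)=\int_0^{x_1}P(e_1+ha)\dd t+hP\bar x+h^2P\beta .
\end{equation*}
This deformation belongs to $\cA_h$ if $P\in\hA$, and
\begin{equation}\label{grad}
\nabla_hv[P,\xi]=P(I+h\cN\xi).
\end{equation}

\begin{lemma}\label{decomp}
There are $c_1,c_2>0$ with the following properties.
\begin{itemize}
\item[(a)] If $v\in\cA_h$ and $D=\|\dist(\nabla_hv,SO(3))\|_2\le c_1\sqrt h$, then $v=v[P,\xi]$ with $P\in\hA$, $\xi\in X$ and $h\|\xi\|\le CD$.
\item[(b)] If $\xi\in X$ and $\sqrt h\|\xi\|\le c_2$, then $h\|\xi\|\le C\|\dist(I+h\cN\xi,SO(3))\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Consider the map $(Q,\beta)\mapsto Q(\bar z+\beta)$ from $SO(3)\times N$ to the functions of zero mean in $L^2(S,\R^3)$. On the compact set $SO(3)\times\{0\}$ it is injective and has an invertible differential. Hence it has a smooth inverse, with bounded derivative, on a neighborhood of $\{Q\bar z:Q\in SO(3)\}$. Let $\pi$ be the first component of this inverse.

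Put $w(z)=v(x)/h$, so that $\nabla w=\nabla_hv$, and let $Y=\int_Sw$, $w^\circ=w-Y$. The numbers $d_j=\|\dist(\nabla w,SO(3))\|_{L^2(Z_j)}$ satisfy $\sum d_j^2\le2D^2/h$. The rigidity estimate \cite[Theorem 3.1]{FJM} provides $Q_j\in SO(3)$ with $\|\nabla w-Q_j\|_{L^2(Z_j)}\le Cd_j$. By the Poincar\'e and trace inequalities, on $Z_j$ we have
\begin{equation*}
\|w^\circ-Q_j\bar z\|_{W^{1,2}(Z_j)}+\sup_{z_1}\|w^\circ(z_1,\cdot)-Q_j\bar z\|_{L^2(S)}\le Cd_j\le Cc_1 .
\end{equation*}
For small $c_1$ we can therefore define
\begin{equation*}
P=\pi(w^\circ),\quad h\beta=P^Tw^\circ-\bar z,\quad ha=P^T\partial_{z_1}Y-e_1,\quad h\kappa^\times=P^T\partial_{z_1}P .
\end{equation*}
On the rigid ends $\beta=0$, and $P$ equals the rotation in \eqref{bc}. Thus $P\in\hA$, $\xi=(\kappa,a,\beta)\in X$ and $v=v[P,\xi]$. On $Z_j$ we have $|P-Q_j|\le Cd_j$, $|\partial_{z_1}P|\le C\|\partial_{z_1}w^\circ\|_{L^2(S)}$ and $\|w^\circ\|_{L^2(S)}\le C$. Inserting these bounds in the definitions gives $h\||\xi|\|_{L^2(Z_j)}\le Cd_j$, and it remains to sum the squares.

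(b) Let $P$ be a frame whose curvature is the first component of $\xi$, and let $v=v[P,\xi]$. By \eqref{trace} and \eqref{grad}, $D\le Ch\|\xi\|\le c_1\sqrt h$ if $c_2$ is small. The construction in (a) applies to $v$, with $\mathcal M_0=\mathcal M_L=SO(3)$. It returns $(P,\xi)$, because $w^\circ=P(\bar z+h\beta)$ and $\|h\beta\|_{L^2(S)}\le Cc_2$.
\end{proof}

\subsection{The linearized problem}
By Lemma \ref{korn}, the form $\cQ(\xi)=\int_\Omega Q_3(\cG\xi)\dd x$ is comparable to $\|\xi\|^2$, uniformly in $h$. So for $T\in L^2(\Omega,\M)$ there is a unique $\xi[T]\in X$ with
\begin{equation}\label{linprob}
\int_\Omega\LL(\cG\xi[T]-T):\cG\zeta\dd x=0\quad\text{for all }\zeta\in X,
\end{equation}
and $\|\xi[T]\|\le C\|T\|_2$.

We need two facts on the Saint-Venant strains. First, we can write
\begin{equation*}
\se[e_i]=\sym(a^i+e_i\times\bar x\,|\,\partial_2\alpha^i\,|\,\partial_3\alpha^i)\quad\text{with }\alpha^i\in N,
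\end{equation*}
since adding $b+\theta\times\bar x$ to $\alpha^i$ and $\theta\times e_1$ to $a^i$ changes the matrix by $\theta^\times$. Second,
\begin{equation}\label{SVL4}
\se[e_i]\in L^4(S,\M).
\end{equation}
Indeed, the displacement given by \eqref{lin} for the triple $(e_i,a^i,\alpha^i)$ has strain $\se[e_i]$. This strain is independent of $z_1$ and orthogonal to all fields $(0|\partial_2\varphi|\partial_3\varphi)$. Hence Lemma \ref{higher}(a) in the appendix applies with $T=0$.

\begin{proposition}\label{linear}
Assume that $\|T(x_1,\cdot)\|_{L^4(S)}\le M$ for a.e.\ $x_1$, and let $\xi=\xi[T]=(\kappa,a,\beta)$. Then
\begin{itemize}
\item[(a)] $\|\kappa-\sk(T)\|_*\le C_Mh$;
\item[(b)] for every $\eta\in(0,1]$ there is $\xi^*\in X$ such that
\begin{equation*}
h|\xi^*|\le\eta\ \text{ a.e.},\qquad\big\||\xi^*|\big\|_4\le C_{M,\eta},\qquad\|\xi^*-\xi\|\le C_{M,\eta}\,h .
\end{equation*}
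\end{itemize}
\end{proposition}

\begin{proof}
We work in the variable $z$. For $s\in[0,\ell]$ and $\gamma\in(0,1]$ we test \eqref{linprob} with $\phi\xi$, where $\phi=e^{-\gamma|z_1-s|}$. Since $\cG(\phi\xi)=\phi\,\cG\xi+\phi'\beta\otimes e_1$, Lemma \ref{korn} gives
\begin{equation*}
\int_Z\phi|\xi|^2\le C\int_Z\phi\,Q_3(\cG\xi)\le C\gamma\int_Z\phi|\xi|^2+C\int_Z\phi|T||\xi| .
\end{equation*}
Fixing $\gamma$ small, we obtain
\begin{equation}\label{local}
\int_{Z'}|\xi|^2\dd z\le C_M\quad\text{on every unit slab }Z' .
\end{equation}

(a) Let $b_i(z_1)=\int_S\la\LL(\cG\xi-T)e_1,\alpha^i\ra$. Testing \eqref{linprob} with $\phi(z_1)(e_i,a^i,\alpha^i)$ for $\phi\in C_c^\infty(0,\ell)$, and using \eqref{k2} and \eqref{exact}, we find
\begin{equation*}
\partial_{z_1}b=\CC(\kappa-\sk(T)).
\end{equation*}
By \eqref{local}, $b$ is bounded in $W^{1,2}$ of every unit interval, so $|b|\le C_M$. As $\mathrm dx_1=h\dd z_1$, this proves (a).

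(b) Let $u$ correspond to $\xi$. On any slab of length three we may normalize $U=\theta=0$ at one of its ends, and then $u$ is bounded by $C_M$ in $W^{1,2}$ of that slab. If the chosen end is a rigid end of the rod, $u$ vanishes on it. Lemmas \ref{higher} and \ref{korn} now bound $|\xi|$ by $C_M$ in $L^4$ of each unit slab in $(1,\ell-1)\times S$, and in $L^3$ of the two unit slabs at the ends. For $\Psi(t)=\min\{t,ht^2\}$ we have both $\Psi^2(t)\le h^2t^4$ and $\Psi^2(t)\le ht^3$. Therefore
\begin{equation}\label{Psi}
\int_\Omega\Psi^2(|\xi|)\dd x=h\int_Z\Psi^2(|\xi|)\dd z\le C_Mh(h^2\ell+h)\le C_Mh^2 .
\end{equation}

We now use Lipschitz truncation \cite{AF}. Let $g$ be the Hardy--Littlewood maximal function of $|\xi|$, extended by zero outside $Z$. For $z,z'\in Z$ outside a null set,
\begin{equation*}
|\beta(z)|\le g(z),\qquad|\beta(z)-\beta(z')|\le C|z-z'|\big(g(z)+g(z')\big).
\end{equation*}
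Here $C$ does not depend on $\ell$, because for distant points the second inequality follows from the first. Applying it to the odd reflection of $\beta$ across a rigid end, we also get $|\beta(z)|\le Cg(z)\dist(z,\Gamma_r)$, where $\Gamma_r$ is the union of the rigid ends. Thus, for $\lambda>0$, the function $\beta$ is bounded by $\lambda$ and $C\lambda$-Lipschitz on $\{g\le\lambda\}\cup\Gamma_r$. Extend it from this set to $\beta_\lambda$ with $|\beta_\lambda|+|\nabla\beta_\lambda|\le C\lambda$ on $Z$, and put
\begin{equation*}
\xi^*=\big(\kappa\mathbf 1_{\{|\kappa|\le\lambda\}},\ a\mathbf 1_{\{|a|\le\lambda\}},\ \Pi\beta_\lambda\big)\in X .
\end{equation*}
Acting on each section, $\Pi$ is bounded on $W^{1,2}(Z)$ and on $W^{1,\infty}(Z)$, and it fixes $\beta$. Hence $|\xi^*|\le C\lambda$ and, by the weak type estimate for $g$,
\begin{equation*}
\int_Z|\xi^*-\xi|^2\le C\int_{Z\cap\{g>\lambda\}}(|\xi|^2+\lambda^2)\le C\int_{\{|\xi|>\lambda/2\}}|\xi|^2 .
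\end{equation*}
Choose $\lambda=c\eta/h$, so that $h|\xi^*|\le\eta$. On $\{|\xi|>\lambda/2\}$ we have $|\xi|\le C_\eta\Psi(|\xi|)$, and \eqref{Psi} gives $\|\xi^*-\xi\|\le C_{M,\eta}h$. Finally, $\Psi$ is $2$-Lipschitz, so $h|\xi^*|^2=\Psi(|\xi^*|)\le\Psi(|\xi|)+2|\xi^*-\xi|$. This yields the $L^4$ bound.
\end{proof}

\subsection{The nonlinear remainder}
By \eqref{grad} and (i), the stored energy of $v[P,\xi]$ equals $h^2I_h(\xi)$, where
\begin{equation*}
I_h(\xi)=h^{-2}\int_\Omega W(I+hH(\xi))\dd x,\qquad H(\xi)=\cG\xi+B_h+r(\xi),
\end{equation*}
and $r(\xi)=h(\cG\xi)B_h+h((\kappa\times\beta)\otimes e_1)A_h$. We split $I_h=J_h+D_h$ with
\begin{equation*}
J_h(\xi)=\frac12\int_\Omega Q_3(\cG\xi+B_h)\dd x .
\end{equation*}
We call $\xi\in X$ \emph{$M$-tame} if $h|\xi|\le\eta_0$ a.e.\ and $\||\xi|\|_4\le M$, where $\eta_0$ is fixed by the next lemma.

\begin{lemma}\label{remainder}
There are $\eta_0\in(0,1)$ and $c>0$, independent of $M$, such that the following holds for $h\le h_M$ and every $M$-tame $\xi^*$.
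\begin{itemize}
\item[(a)] If $\xi$ is $M$-tame, then $|D_h(\xi)-D_h(\xi^*)|\le C_M\omega(h)\|\xi-\xi^*\|$.
\item[(b)] If $\xi\in X$ and $\|\xi\|\le M$, then $\zeta=\xi-\xi^*$ satisfies
\begin{equation*}
D_h(\xi)-D_h(\xi^*)\ge-\tfrac12\cQ(\zeta)+c\|\zeta\|^2-C_M\omega(h)\|\zeta\| .
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=1+|\xi^*|$ and $h\le\eta_0$, so that $h\mu\le2\eta_0$ and $\|\mu^2\|_2\le C_M$. Then $|r(\xi^*)|\le Ch\mu^2$ and $|H(\xi^*)|\le C\mu$. For small $\eta_0$ the stress $\Sigma=h^{-1}DW(I+hH(\xi^*))$ is well defined. Concavity gives $\omega(Ch\mu)\le C\mu\,\omega(h)$, and so
\begin{equation}\label{stress}
|\Sigma|\le C\mu,\qquad|\Sigma-\LL(\cG\xi^*+B_h)|\le C\omega(h)\mu^2 .
\end{equation}
For $\zeta=(\kappa_\zeta,a_\zeta,\beta_\zeta)\in X$ we also have
\begin{equation}\label{rdiff}
|r(\xi^*+\zeta)-r(\xi^*)|\le Ch\mu|\zeta|+Ch|\kappa_\zeta||\beta_\zeta| .
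\end{equation}

(a) By \eqref{stress} and \eqref{rdiff}, the derivative of $D_h$ at $\xi^*$ in a bounded direction $\zeta$ is at most $C\omega(h)\int_\Omega\mu^2|\zeta|\le C_M\omega(h)\|\zeta\|$ in modulus. The claim follows because the $M$-tame triples form a convex set.

(b) For every $\gamma>0$ there is $\rho>0$ such that, for $|G|\le\rho$ and \emph{all} $Y\in\M$,
\begin{equation}\label{convex}
\begin{split}
W(I+G+Y)\ge{}&W(I+G)+DW(I+G):Y\\
&+\tfrac{c_W}2\dist^2(I+Y,SO(3))-\gamma|Y|^2 .
\end{split}
\end{equation}
Indeed, by (iii) there is $s>0$ such that for $|G|,|Y|\le s$ the first order Taylor remainder is at least $W(I+Y)-\gamma|Y|^2$, and we can use (ii). If $|Y|>s$, we use $W(I+G+Y)\ge\frac{c_W}2\dist^2(I+Y,SO(3))-c_W\rho^2$. The terms to be absorbed are then at most $C(\rho^2+\rho|Y|)$, which is less than $\gamma|Y|^2$ for small $\rho$.

Let $\zeta=\xi-\xi^*$ and $Y=H(\xi)-H(\xi^*)$. If $h$ is so small that $\sqrt h\|\zeta\|\le\min\{\eta_0,c_2\}$, then \eqref{trace} and \eqref{rdiff} give $\|Y\|_2\le C\|\zeta\|$ and $\|Y-\cN\zeta\|_2\le C\eta_0\|\zeta\|$. For small $\eta_0$, Lemma \ref{decomp}(b) then yields
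\begin{equation*}
\|\dist(I+hY,SO(3))\|_2\ge ch\|\zeta\| .
\end{equation*}
We fix $\gamma$ small compared with these constants, and then $\eta_0$ so small that $h|H(\xi^*)|\le\rho$. Applying \eqref{convex} to $hH(\xi^*)$ and $hY$, we get
\begin{equation*}
I_h(\xi)-I_h(\xi^*)\ge\int_\Omega\Sigma:Y\dd x+c\|\zeta\|^2 .
\end{equation*}
By \eqref{stress} and \eqref{rdiff},
\begin{equation*}
\int_\Omega\Sigma:Y\ge\int_\Omega\LL(\cG\xi^*+B_h):\cG\zeta-C\omega(h)\int_\Omega\mu^2|\zeta|-C\eta_0\|\zeta\|^2 .
\end{equation*}
The first integral on the right equals $J_h(\xi)-J_h(\xi^*)-\frac12\cQ(\zeta)$. Decreasing $\eta_0$ once more, we obtain (b).
\end{proof}

\subsection{The comparison theorem}
The main result of this section compares differences of $E_h/h^2$ with differences of $E_0$. Up to a term of order $\e_h^2$, the error is proportional to the distance between the two frames.

\begin{theorem}\label{comparison}
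Let $M,\delta>0$. There are $h_0,c,C>0$, depending only on $W,\omega,S,L,C_0,M,\delta$, with the following property. Let $h\le h_0$, $R\in\hA$ and $\|\kappa_R\|_\infty+\|k\|_\infty+|\ff|\le M$. Then there is $y_h\in\cA_h$ with
\begin{equation*}
E_h(y_h)\le Ch^2,\qquad\|\nabla_hy_h-R\|_2\le C\e_h,
\end{equation*}
such that to every $v\in\cA_h$ with $E_h(v)\le E_h(y_h)+h^2$ there corresponds $P^*\in\hA$ with $\|\nabla_hv-P^*\|_2\le\delta+C\e_h$ and
\begin{equation}\label{comp}
\begin{split}
\frac{E_h(v)-E_h(y_h)}{h^2}\ge{}&E_0(P^*)-E_0(R)+c\|\nabla_hv-P^*\|_2^2\\
&-C\e_h\big(\|P^*-R\|_{W^{1,2}}+\e_h\big).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
In this proof all constants may depend on $M$. In particular $\e_h\le C$.

\smallskip
{\bf Step 1: construction of $y_h$.} Let $m=\CC(\kappa_R-k)$, $T=\se[\kappa_R-k]-B_h$ and $\xi_h=\xi[T]$. By \eqref{linprob}, \eqref{k2} and \eqref{exact}, every $\zeta=(\kappa_\zeta,a_\zeta,\beta_\zeta)\in X$ satisfies
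\begin{equation}\label{Jexp}
J_h(\xi_h+\zeta)=J_h(\xi_h)+\int_0^L\la m,\kappa_\zeta\ra\dd x_1+\tfrac12\cQ(\zeta).
\end{equation}
Thanks to \eqref{SVL4} we can apply Proposition \ref{linear} with $\eta=\eta_0/2$. Since $\sk(T)=\kappa_R-k+k_h$, the truncated triple $(\kappa',a',\beta')$ satisfies $\|\kappa'-\kappa_R\|_*\le C\e_h$. Lemma \ref{ode} gives $\tilde R\in\hA$, with the same end values as $R$, such that
\begin{equation*}
\|\tilde R-R\|_\infty+\|\kappa_{\tilde R}-\kappa'\|_\infty\le C\e_h .
\end{equation*}
For small $h$ the triple $\tilde\xi=(\kappa_{\tilde R},a',\beta')$ is $C$-tame, and $\|\tilde\xi-\xi_h\|\le C\e_h$. We set $y_h=v[\tilde R,\tilde\xi]$. The two bounds on $y_h$ follow from \eqref{grad}, \eqref{trace} and the quadratic upper bound on $W$ near $I$.

\smallskip
{\bf Step 2: decomposition of $v$.} Let $D=\|\dist(\nabla_hv,SO(3))\|_2$. By \eqref{bc}, $\|v\|_{L^2(\Gamma)}\le C(1+D)$. Moreover $\dist(F,SO(3))\le\dist(FA_h,SO(3))+C_0h|F|$. Hence (ii) and $E_h(v)\le Ch^2$ give $D^2\le Ch^2(1+D)^2$, so that $D\le Ch$ for small $h$. By Lemma \ref{decomp}(a),
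\begin{equation*}
v=v[P,\xi],\qquad P\in\hA,\qquad\|\xi\|\le C,\qquad\|\nabla_hv-P\|_2\le Ch .
\end{equation*}
For a level $\Lambda\ge1$, to be chosen in Step 4, we write
\begin{equation*}
d=\kappa_P-\kappa_{\tilde R}=d_1+d_2,\qquad d_1=d\,\mathbf 1_{\{|d|\le\Lambda\}} .
\end{equation*}
Then $\|d\|_2\le C$ and
\begin{equation}\label{d2}
\|d_2\|_1\le\Lambda^{-1}\|d_2\|_2^2 .
\end{equation}
Dependence of constants on $\Lambda$ is always displayed, and $h$ is small in terms of $\Lambda$.

\smallskip
{\bf Step 3: the stored energy.} Let $\zeta=\xi-\xi_h$, so that $\|\kappa_\zeta-d\|_2\le C\e_h$. Let $\xi_1=\xi[\se[d_1]]$, with first component $\kappa_1$; note that $\|\xi_1\|\le C\|d_1\|_2$. Proposition \ref{linear}(b), applied to $T+\se[d_1]$, gives a $C_\Lambda$-tame $\xi^*$ with $\|\xi^*-\xi_h-\xi_1\|\le C_\Lambda h$. From \eqref{Jexp}, Lemma \ref{remainder} and Young's inequality we obtain
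\begin{align*}
J_h(\xi)-J_h(\tilde\xi)&\ge\int_0^L\la m,d\ra+\tfrac12\cQ(\zeta)-C\e_h^2,\\
D_h(\xi)-D_h(\xi^*)&\ge-\tfrac12\cQ(\zeta-\xi_1)+c\|\zeta-\xi_1\|^2-C_\Lambda\e_h^2,\\
D_h(\xi^*)-D_h(\tilde\xi)&\ge-C_\Lambda\e_h(\|d_1\|_2+\e_h).
\end{align*}
By \eqref{linprob}, $\sym\cG\xi_1$ is an orthogonal projection of $\se[d_1]$. Using \eqref{k2} and \eqref{exact} we infer that
\begin{gather*}
\tfrac12\cQ(\zeta)-\tfrac12\cQ(\zeta-\xi_1)=\int_0^L\la\CC d_1,\kappa_\zeta\ra-\tfrac12\cQ(\xi_1),\\
\cQ(\xi_1)=\int_0^L\la\CC d_1,d_1\ra-\int_\Omega Q_3(\se[d_1]-\cG\xi_1)\le\int_0^L\la\CC d_1,d_1\ra-c\|d_1-\kappa_1\|_2^2 .
\end{gather*}
Now $\la\CC d_1,d\ra=\la\CC d_1,d_1\ra$ pointwise, and $\|d_2\|_2\le\|\zeta-\xi_1\|+\|d_1-\kappa_1\|_2+C\e_h$. Adding up, we arrive at
\begin{equation}\label{stored}
\begin{split}
I_h(\xi)-I_h(\tilde\xi)\ge{}&\int_0^L\la m,d\ra+\tfrac12\la\CC d_1,d_1\ra\dd x_1\\
&+c\|d_2\|_2^2+c\|\zeta-\xi_1\|^2-C_\Lambda\e_h(\|d_1\|_2+\e_h).
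\end{split}
\end{equation}

\smallskip
{\bf Step 4: the load and the choice of $P^*$.} Divided by $h^2$, the work of the load on $v$ is
\begin{equation*}
\int_0^L\la\ff_h,P(e_1+ha)\ra\dd x_1+h\int_\Gamma\la h^{-2}f_h,P(\bar x+h\beta)\ra\dd\mathcal H^2,
\end{equation*}
where $\xi=(\kappa_P,a,\beta)$, and likewise for $y_h$. By \eqref{trace}, the difference of the two works is $\int_0^L\la\ff,(P-\tilde R)e_1\ra$, up to an error of at most $C\e_h(\|P-\tilde R\|_\infty+\|\xi-\tilde\xi\|)$. Here $\|\xi-\tilde\xi\|\le\|\zeta-\xi_1\|+C\|d_1\|_2+C\e_h$. With $\sigma=\|d_1\|_2+\|P-\tilde R\|_\infty$, inequality \eqref{stored} thus gives
\begin{gather}
\frac{E_h(v)-E_h(y_h)}{h^2}\ge\Phi+c\|d_2\|_2^2-C_\Lambda\e_h(\sigma+\e_h),\label{almost}\\
\Phi=\int_0^L\la m,d\ra+\tfrac12\la\CC d_1,d_1\ra-\la\ff,(P-\tilde R)e_1\ra\dd x_1 .\notag
\end{gather}

Let $O=R^T\tilde R$ and $\hat P=PO^T$. Then $|O-I|\le C\e_h$, and $\hat P\in\hA$ because $O=I$ at both ends. Applying \eqref{product} with $Q=P\tilde R^T$ to $P=Q\tilde R$ and to $\hat P=QR$, we get $\kappa_{\hat P}=\kappa_R+Od$. Also $\hat P-R=(P-\tilde R)O^T$. Lemma \ref{ode}, for $\hat P$ and $\kappa_R+Od_1$, provides $P^*\in\hA$ with
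\begin{equation*}
\|P^*-\hat P\|_\infty+\|\kappa_{P^*}-\kappa_R-Od_1\|_\infty\le C\|d_2\|_1 .
\end{equation*}
Together with \eqref{diff} and the $L^2$ bound on $d$, these relations imply
\begin{gather*}
|E_0(P^*)-E_0(R)-\Phi|\le C\|d_2\|_1+C\e_h\sigma,\\
\sigma\le C\|P^*-R\|_{W^{1,2}}+C\|d_2\|_1,\qquad\|\nabla_hv-P^*\|_2\le C\|d_2\|_1+C\e_h .
\end{gather*}
By \eqref{d2} we can fix $\Lambda$ so large that $C\|d_2\|_1$ is at most $\delta$ and at most half of the term $c\|d_2\|_2^2$ in \eqref{almost}. Then \eqref{comp} follows from \eqref{almost} and Young's inequality.
\end{proof}

\section{Approximation of local minimizers}\label{sec-local}

From now on \eqref{limits} is in force. We call a nonempty set $\cK\subset\hA$ \emph{stable} if it is compact in $W^{1,2}$, $E_0$ takes a constant value $E_0(\cK)$ on it, and $E_0>E_0(\cK)$ on $\mathcal U\setminus\cK$ for some $W^{1,2}$-neighborhood $\mathcal U$ of $\cK$ in $\hA$. A single point is stable exactly when it is a strict local minimizer. In this section constants may depend on $\cK$.

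Let $\cT$ be the space of all $\theta\in W^{1,2}((0,L),\R^3)$ which vanish at the clamped ends and are parallel to $e_1$ at the weakly clamped ones. For $R\in\hA$, the map $\theta\mapsto\exp(\theta^\times)R$ sends $\cT$ into $\hA$, and parametrizes all frames of $\hA$ which are uniformly close to $R$. Since $W^{1,2}(0,L)$ is a Banach algebra, the function
\begin{equation*}
\mathcal E_R(\theta)=E_0(\exp(\theta^\times)R)
\end{equation*}
is real-analytic on $\cT$. The frame $R$ is critical if $D\mathcal E_R(0)=0$. We say that it has \emph{positive second variation} if in addition $D^2\mathcal E_R(0)$ is coercive. This is the hypothesis of \cite[Theorem 4.7]{CRS}, and it implies that $\{R\}$ is stable.

The first lemma is a quantitative form of \cite[Proposition 4.1]{CRS}.

\begin{lemma}\label{garding}
Let $R\in\hA$ be critical with $\|\kappa_R\|_2\le M$. Then $\|\kappa_R\|_\infty\le C_M$, and for all $P\in\hA$
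\begin{equation}\label{gard}
E_0(P)-E_0(R)\ge c_M\|P-R\|_{W^{1,2}}^2-C_M\|P-R\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{product} and \eqref{diff}, criticality means that
\begin{equation}\label{EL}
\int_0^L\la Rm,\theta'\ra-\la\ff,\theta\times Re_1\ra\dd x_1=0\quad\text{for all }\theta\in\cT .
\end{equation}
Hence $(Rm)'=\ff\times Re_1$, so that $m$ and $\kappa_R$ are bounded. Put $d=\kappa_P-\kappa_R$ and $t=\|P-R\|_2$. Then $\|P-R\|_{W^{1,2}}$ is comparable to $\|d\|_2+t$. By Young's inequality it suffices to show that
\begin{equation*}
\Big|\int_0^L\la m,d\ra-\la\ff,(P-R)e_1\ra\dd x_1\Big|\le C_M\,t(\|d\|_2+t)+\frac14\int_0^L\la\CC d,d\ra\dd x_1 .
\end{equation*}
If $\|P-R\|_\infty$ is below a small absolute constant, then $P=\exp(\theta^\times)R$ with $\theta\in\cT$ and $|\theta|\le C|P-R|$. In this case $Rd=\theta'+O(|\theta||d|)$ and $(P-R)e_1=\theta\times Re_1+O(|\theta|^2)$, and the estimate follows from \eqref{EL}. Otherwise $c\le\|P-R\|_\infty^2\le C_M\,t(\|d\|_2+t)$ by interpolation, while the left-hand side is at most $C_M+\frac14\int_0^L\la\CC d,d\ra$.
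\end{proof}

Next we show that $E_0$ always grows at an algebraic rate away from a stable set. The argument is the finite-dimensional reduction used by Simon \cite{Si}. We write $\dist_2$ for the distance in $L^2(\Omega)$.

\begin{lemma}\label{loja}
For every stable set $\cK$ there are $q\ge2$ and $c,\delta>0$ such that
\begin{equation}\label{growth}
E_0(P)-E_0(\cK)\ge c\,\dist_2^q(P,\cK)\quad\text{if }P\in\hA,\ \dist_2(P,\cK)\le3\delta .
\end{equation}
If $\cK=\{R\}$ and $R$ has positive second variation, one can take $q=2$.
\end{lemma}

\begin{proof}
Fix $R\in\cK$. The form $D^2\mathcal E_R(0)$ is nonnegative. It differs from $\int_0^L\la\CC R^T\theta',R^T\theta'\ra$ by terms containing at most one derivative of $\theta$, which are compact. So its kernel $\cT_0$ has finite dimension, and it is coercive on $\cT_0^\perp$. The analytic implicit function theorem gives an analytic map $\phi$, defined near $0\in\cT_0$ with values in $\cT_0^\perp$, such that $\phi(0)=0$ and
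\begin{equation*}
\mathcal E_R(s+t)\ge\mathcal E_R(s+\phi(s))+c\|t-\phi(s)\|_{W^{1,2}}^2
\end{equation*}
for small $s\in\cT_0$ and $t\in\cT_0^\perp$. The function $e(s)=\mathcal E_R(s+\phi(s))-E_0(\cK)$ is analytic and nonnegative, and its zeros correspond to points of $\cK$. By \L ojasiewicz's inequality \cite{Lo}, $e(s)\ge c\dist^q(s,e^{-1}(0))$ near $0$ for some $q\ge2$. This proves the inequality in \eqref{growth} on a $W^{1,2}$-neighborhood of $R$, with $q=2$ if $\cT_0=\{0\}$.

By compactness, the inequality holds with a single $q$ for all $P$ within some $W^{1,2}$-distance $r>0$ of $\cK$. For the remaining $P$ in \eqref{growth}, estimate \eqref{gard} gives $E_0(P)-E_0(\cK)\ge cr^2-C\delta^2$, which suffices if $\delta$ is small.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{main}
Assume {\rm(i)--(iii)}, \eqref{bounds} and \eqref{limits}. Let $\cK$ be a stable set of $E_0$, let $q$ and $\delta$ satisfy \eqref{growth}, and set
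\begin{equation*}
U_h=\{v\in\cA_h:\ \dist_2(\nabla_hv,\cK)\le\delta\},\qquad m_h=\inf_{U_h}E_h .
\end{equation*}
There are $h_0,C>0$ such that for $h\le h_0$ the number $m_h$ is finite, and every $v\in U_h$ satisfies
\begin{equation}\label{stab}
\dist_2(\nabla_hv,\cK)\le C\Big(\frac{E_h(v)-m_h}{h^2}\Big)^{1/q}+C\e_h^{1/(q-1)} .
\end{equation}
If $E_h$ is weakly lower semicontinuous in $W^{1,2}(\Omega,\R^3)$, then $m_h$ is attained, and every minimizer $v_h$ on $U_h$ is a local minimizer of $E_h$ in $\cA_h$ with $\dist_2(\nabla_hv_h,\cK)\le C\e_h^{1/(q-1)}$. In particular, if $\cK=\{R\}$ and $R$ has positive second variation, then
\begin{equation*}
\|\nabla_hv_h-R\|_{L^2(\Omega)}\le C\big(\omega(h)+\|k_h-k\|_*+|\ff_h-\ff|\big).
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma \ref{garding}, Theorem \ref{comparison} applies to all $R\in\cK$ with the same constants. For small $h$ the corresponding deformations $y_h$ belong to $U_h$. Since $U_h$ is bounded in $W^{1,2}$ and $W\ge0$, it follows that $m_h$ is finite.

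Let $v\in U_h$, and choose $R\in\cK$ with $t:=\|\nabla_hv-R\|_2=\dist_2(\nabla_hv,\cK)$. As $t\le\delta$, we may assume that $E_h(v)\le m_h+h^2$. Since $m_h\le E_h(y_h)$, Theorem \ref{comparison} provides a frame $P^*$. Put
\begin{equation*}
s=\|\nabla_hv-P^*\|_2,\qquad\Delta=E_0(P^*)-E_0(R).
\end{equation*}
For small $h$ we have $s\le2\delta$, so \eqref{growth} applies to $P^*$. Hence $\Delta\ge0$, and from $t\le s+\dist_2(P^*,\cK)$ we get $t^q\le C(\Delta+s^2)$. Moreover \eqref{gard} gives $\|P^*-R\|_{W^{1,2}}\le C(\sqrt\Delta+s+t)$. Therefore \eqref{comp} and Young's inequality yield
\begin{align*}
\frac{E_h(v)-m_h}{h^2}&\ge\Delta+cs^2-C\e_h(\sqrt\Delta+s+t+\e_h)\\
&\ge ct^q-C\e_h(t+\e_h)\ge ct^q-C\e_h^{q/(q-1)} .
\end{align*}
This is \eqref{stab}.

The set $U_h$ is weakly compact, because $\cA_h$ is weakly sequentially closed and $\cK$ is compact. So a weakly lower semicontinuous $E_h$ attains its infimum on $U_h$. For small $h$, \eqref{stab} places every minimizer in the interior of $U_h$ relative to $\cA_h$, and thus it is a local minimizer.
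\end{proof}

\begin{remark}
Let $y(x_1)=\int_0^{x_1}Re_1$. By \eqref{bc}, $\|v-y\|_{W^{1,2}(\Omega)}\le C(\|\nabla_hv-R\|_2+h)$, so the deformations converge at the same rate. Since $\e_h\to0$, Theorem \ref{main} contains the approximation statements of \cite[Theorems 4.2 and 4.7]{CRS}. Without lower semicontinuity, the same rate holds for the tail of every minimizing sequence in $U_h$.
\end{remark}

\begin{remark}
The set of global minimizers of $E_0$ is always stable. It is nonempty and compact in $L^2$ by the direct method, and then compact in $W^{1,2}$ by \eqref{gard}. Global minimizers of $E_h$ lie in $U_h$ for small $h$, by the $\Gamma$-convergence result of \cite{CRS}. Hence they approach this set at an algebraic rate in $\e_h$, with no assumption on $E_0$.

Sets are also needed for some boundary conditions. If $\mathcal M_0=\mathcal M_L=SO(3)$, or if both ends are weakly clamped and $\ff$ is parallel to $e_1$, then $E_0$ is invariant under the rotations about an axis and has no strict local minimizer.
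\end{remark}

\section{Optimality of the results}\label{sec-opt}

\subsection{Optimality of the rates}
We begin with a lower bound that holds for all deformations.

\begin{proposition}
If $R\in\hA$ is not constant, then $\|\nabla_hv-R\|_2\ge c_Rh$ for all $h\le1$ and $v\in W^{1,2}(\Omega,\R^3)$.
\end{proposition}

\begin{proof}
Choose $j\in\{2,3\}$ and $\varphi\in C_c^\infty(\Omega,\R^3)$ with $\int_\Omega\la R'e_j,\varphi\ra=1$, and let $G=\nabla_hv-R$. From $\partial_1\partial_jv=\partial_j\partial_1v$ we get $1=\int_\Omega\la Ge_j,\partial_1\varphi\ra-h^{-1}\int_\Omega\la Ge_1,\partial_j\varphi\ra$.
\end{proof}

In the rest of this section the rod is a cantilever: $\mathcal M_0=\{I\}$, the end $x_1=L$ is free, and the load acts only there. The next result shows that the loss in the rate for $q>2$ does occur. Let $W$ be isotropic and $C^3$ near $SO(3)$. Then $\CC=\operatorname{diag}(b_1,b_2,b_3)$ by \cite[Remark 3.5]{MM1}, and we label the axes so that $b_2\le b_3$. We take the Euler load and a small imperfection,
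\begin{equation*}
f_h=-h^2pe_1,\qquad p=\frac{\pi^2b_2}{4L^2},\qquad A_h=I-nh^2x_3\,e_1\otimes e_1,
\end{equation*}
with $n\ge1$. Thus $k=0$, $k_h=nhe_2$ and $\e_h=(1+nL)h$.

\begin{proposition}
In this situation $\cK=\{I\}$ is stable and \eqref{growth} holds with $q=4$. If $n$ is fixed large enough, then for small $h$ every $v\in U_h$ with $E_h(v)\le m_h+h^4$ satisfies
\begin{equation*}
ch^{1/3}\le\|\nabla_hv-I\|_2\le C_nh^{1/3} .
\end{equation*}
\end{proposition}

\begin{proof}
For $P\in\hA$ let $\vartheta\in[0,\pi]$ be the angle between $Pe_1$ and $e_1$. Then $\vartheta(0)=0$ and $b_2|\vartheta'|^2\le\la\CC\kappa_P,\kappa_P\ra$. The sharp Poincar\'e inequality gives
\begin{align*}
\Delta(P):=E_0(P)-E_0(I)&=\int_0^L\tfrac12\la\CC\kappa_P,\kappa_P\ra-p(1-\cos\vartheta)\dd x_1\\
&\ge p\int_0^L\tfrac12\vartheta^2-1+\cos\vartheta\dd x_1\ge c\|\vartheta\|_4^4 .
\end{align*}
Hence $\|P-I\|_2^2\le C\|\kappa_P\|_2^2\le C(\Delta+\sqrt\Delta)$. This proves the first assertion, and the upper bound follows from \eqref{stab}.

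For the lower bound let $\tau=h^{1/3}$ and $R_\tau=\exp(\tau\sin(\pi x_1/2L)e_2^\times)$. For this frame the first inequality above is an equality, so $\Delta(R_\tau)\le C\tau^4=Ch\tau$. We apply Theorem \ref{comparison} to $R_\tau$, with $k$ replaced by $k_h$. The error \eqref{eps} then equals $h$, and up to a constant the rod energy becomes
\begin{equation*}
E_0(P)-nhb_2\int_0^L\la\kappa_P,e_2\ra\dd x_1 .
\end{equation*}
For $nh\le1$ the constants of the theorem do not depend on $n$, and $y_h\in U_h$ for small $h$. Let $t=\|\nabla_hv-I\|_2$, $s=\|\nabla_hv-P^*\|_2$ and $\Delta=\Delta(P^*)$. By \eqref{gard}, $\|P^*-I\|_{W^{1,2}}\le C(\sqrt\Delta+s+t)$. So \eqref{comp} gives
\begin{equation*}
h^2\ge\Delta+cs^2+(nb_2-C)h\tau-Cnh(\sqrt\Delta+s+t)-Ch^2 .
\end{equation*}
By Young's inequality, $Cnt\ge(nb_2-C)\tau-Cn^2h$, and the claim follows.
\end{proof}

\subsection{Nonexistence of local minimizers}
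In the two remaining examples $A_h=I$, and we work on the physical domain $\Omega_h=(0,L)\times hS$. Setting $u(x_1,hx')=v(x_1,x')$ and $g(hx')=f_h(L,x')$, we have
\begin{equation*}
h^2E_h(v)=\mathcal F(u):=\int_{\Omega_h}W(\nabla u)\dd y-\int_{hS}\la g,u(L,\cdot)\ra\dd y' .
\end{equation*}
In both cases $\ff$ is a nonnegative multiple of $e_1$, so that $E_0(P)-E_0(I)\ge c\|\kappa_P\|_2^2$. Thus $R=I$ is the unique global minimizer of $E_0$ and has positive second variation.

Let $\phi(s)=(3s^8+3s^2+4)/30$ and $\psi(s)=\phi(s)+\sin^2(s^4-1)$, and define
\begin{equation}\label{badW}
W(F)=V(F)-\det F,\qquad V(F)=\psi(|Fe_1|)+\phi(|Fe_2|)+\phi(|Fe_3|).
\end{equation}
This density is real-analytic and satisfies (i) and (iii). To check (ii), let $s_i=|Fe_i|$. By the inequality of arithmetic and geometric means and by Hadamard's inequality,
\begin{equation*}
W(F)\ge\sum_i\big(\phi(s_i)-\tfrac13s_i^3\big)+(s_1s_2s_3-\det F),
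\end{equation*}
where all terms are nonnegative and vanish together only on $SO(3)$. For $F=I+G$ with $G$ symmetric, the right-hand side is $\frac{19}{10}\sum_iG_{ii}^2+\sum_{i\ne j}G_{ij}^2+O(|G|^3)$. As $W$ grows like $|F|^8$, (ii) follows. Note also that $|D^jV(F)|\le C(1+|F|)^{8-j}$ for $j\le2$, and that $\psi''(s)<0$ whenever $s>1$ and $\cos(2s^4-2)=-1$.

The use of the determinant to reconcile convexity with frame indifference is borrowed from \cite{CDKM}. The mechanism of Step 2 below, in which regularity forbids jumps between phases, is known in optimal design (see \cite{CD}).

\begin{theorem}\label{nonexistence}
Let $W$ be given by \eqref{badW}, let $x_0'\in S$, and let $f_h=h^2|x'-x_0'|^{-7/8}e_1$ on $\{L\}\times S$. Then {\rm(i)--(iii)}, \eqref{bounds} and \eqref{limits} hold, but for no $h>0$ does $E_h$ have a local minimizer in $\cA_h$ with respect to the strong $W^{1,2}$-topology.
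\end{theorem}

\begin{proof}
The load belongs to $L^2$ because $7/4<2$. Fix $h$ and suppose that $u$ is a local minimizer of $\mathcal F$. Constants may now depend on $h$ and $u$. Smooth admissible maps are dense, so $\mathcal F(u)$ is finite and $u\in W^{1,8}$. By the growth of $W$, the Euler--Lagrange equation holds for all test functions in $W^{1,8}$ vanishing at $y_1=0$. Since $\operatorname{div}\cof\nabla u=0$, the field $\sigma=DV(\nabla u)$ is divergence free.

\smallskip
{\bf Step 1: the Weierstrass condition.} Compare $u$ with $u+r\varphi((\cdot-y)/r)$, where $\varphi$ is Lipschitz with compact support and $y$ is an $L^8$-Lebesgue point of $\nabla u$. Letting $r\to0$ shows that $W$ is quasiconvex at $F=\nabla u(y)$. Simple laminates with vanishing volume fraction then give $W(F+b\otimes e_1)\ge W(F)+DW(F):b\otimes e_1$ for all $b\in\R^3$. The determinant is affine in the first column, and $b\mapsto\phi(|b|)-|b|^2/10$ is convex. Therefore, for all $F'\in\M$,
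\begin{equation}\label{support}
V(F')\ge V(F)+DV(F):(F'-F)+\frac1{10}\sum_{j=2,3}|(F'-F)e_j|^2 .
\end{equation}
In particular $\psi''(|\partial_1u|)\ge0$ a.e. So $|\partial_1u|$ omits a sequence of open intervals tending to infinity.

\smallskip
{\bf Step 2: regularity on sections.} Write $\Delta w=w(\cdot+te_1)-w$. Let $F=\nabla u(y)$, $\tilde F=\nabla u(y+te_1)$ and $\mu=1+|F|+|\tilde F|$. On the ball of radius $2\mu$ we have $|D^2V|\le\Lambda:=C\mu^6$. Insert $F'=\tilde F-\Delta\sigma/\Lambda$, which lies in this ball, in \eqref{support}, and bound $V(F')$ from above by Taylor's formula at $\tilde F$. This gives
\begin{equation*}
V(\tilde F)-V(F)-DV(F):(\tilde F-F)\ge|\Delta\sigma|^2/(2\Lambda).
\end{equation*}
Since \eqref{support} holds at $\tilde F$ as well, we conclude that
\begin{equation*}
\Delta\sigma:\Delta\nabla u\ge c\mu^{-6}|\Delta\sigma|^2+c\sum_{j=2,3}|\Delta\partial_ju|^2 .
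\end{equation*}
We test $\operatorname{div}\Delta\sigma=0$ with $\chi^2\Delta u$, where $\chi\in C_c^\infty(\Omega_h)$. The inequalities of Young and H\"older yield
\begin{equation*}
\sum_{j=2,3}\int\chi^2|\Delta\partial_ju|^2\le C\int|\nabla\chi|^2\mu^6|\Delta u|^2\le C_\chi t^2 .
\end{equation*}
Hence $\partial_j\partial_1u\in L^2_{loc}$ for $j=2,3$, and $|\partial_1u(y_1,\cdot)|\in W^{1,2}_{loc}(hS)$ for a.e.\ $y_1$. A Sobolev function on a connected set cannot skip an interval of values. By Step 1, for every $K$ there is $K'$ such that, for a.e.\ $y_1$,
\begin{equation}\label{gap}
\|\partial_1u(y_1,\cdot)\|_{L^2(hS)}\le K\quad\Longrightarrow\quad\|\partial_1u(y_1,\cdot)\|_{L^\infty(hS)}\le K' .
\end{equation}

\smallskip
{\bf Step 3: sections near the loaded end.} The maps $u_\lambda(y)=u(\lambda y_1,y')$ are admissible and converge to $u$ in $W^{1,2}$ as $\lambda\uparrow1$. By the growth of $DW$, their stored energy is at most $\int_{\{y_1<\lambda L\}}W(\nabla u)+C(1-\lambda)$. So minimality gives
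\begin{equation*}
\int_{\{y_1>\lambda L\}}W(\nabla u)\le C(1-\lambda)+\int_{\{y_1>\lambda L\}}\la g,\partial_1u\ra .
\end{equation*}
Since $g\in L^2$, it follows that $\int_{\{y_1>\lambda L\}}|\partial_1u|^2\le C(1-\lambda)$. By \eqref{gap} there is $K'$ such that every interval $(\lambda L,L)$ contains a set of positive measure of sections on which $|\partial_1u|\le K'$.

\smallskip
{\bf Step 4: conclusion.} For small $r$ let $\chi(y')$ be a cut-off function for the disc of radius $r$ about $hx_0'$, supported in the disc of radius $2r$, with $|\nabla\chi|\le C/r$. Put
\begin{equation*}
p_1(y_1)=\int_{hS}\sigma_{11}\chi\dd y',\qquad p_2(y_1)=\int_{hS}(\cof\nabla u)_{11}\chi\dd y' .
\end{equation*}
Both functions are absolutely continuous on $[0,L]$, because $\sigma$ and $\cof\nabla u$ are integrable and divergence free. The natural boundary condition reads
\begin{equation*}
p_1(L)-p_2(L)=\int_{hS}\la g,e_1\ra\chi\dd y'\ge cr^{9/8} .
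\end{equation*}
Now $\sigma_{11}$ depends only on $\partial_1u$, so Step 3 gives $|p_1(L)|\le Cr^2$. With $B=(L-r,L)\times\operatorname{supp}\chi$, H\"older's inequality gives
\begin{equation*}
|p_2(L)|\le\int_{L-r}^L\big(r^{-1}|p_2|+|p_2'|\big)\le\frac Cr\int_B|\nabla u|^2\le\frac Cr|B|^{3/4}\le Cr^{5/4} .
\end{equation*}
Since $9/8<5/4$, letting $r\to0$ yields a contradiction.
\end{proof}

\subsection{Nonuniqueness of minimizers}
Finally, consider the isotropic polyconvex density
\begin{equation}\label{ogden}
W(F)=\Big(\frac{|F|^2}3\Big)^6+\frac13(\det F)^{-12}-\frac43\quad\text{if }\det F>0,
\end{equation}
with $W(F)=+\infty$ otherwise. With $J=\det F$, it is the sum of the nonnegative terms $(|F|^2/3)^6-J^4$ and $J^4+\frac13J^{-12}-\frac43$. They vanish together only on $SO(3)$, and near $I$ they control the squares of the deviatoric part and of the trace of the strain. So (i)--(iii) hold. Bounded energy implies a bound in $W^{1,12}$, hence $E_h$ is weakly lower semicontinuous and has global minimizers.

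\begin{theorem}\label{nonuniqueness}
Let $S$ be a disc and let $W$ be given by \eqref{ogden}. There are loads with $h^{-2}f_h\to0$ strongly in $L^2(\Gamma)$ such that $E_h$ has more than one global minimizer for all small $h$.
\end{theorem}

\begin{proof}
Let $r=h^4$, and let $g=-n\bar y/r$ for $|\bar y|<r$ and $g=0$ otherwise. Then $\|f_h\|_{L^2(\Gamma)}\le Cnh^3$. Take a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and consider the twist
\begin{equation*}
w(y)=\exp\big(\pi\chi(|y-Le_1|/r)\,e_1^\times\big)y .
\end{equation*}
It satisfies $\det\nabla w=1$ and $|\nabla w|\le C$, and it reverses $\bar y$ on the loaded disc. So $\mathcal F(w)\le(C-\pi n/2)r^3$. We fix $n$ such that this number is negative.

Suppose that the minimizer $u$ is unique. The problem is invariant under $u\mapsto O^Tu(O\,\cdot)$ for all $O\in O(3)$ with $Oe_1=e_1$. Hence $u=u_1e_1+\varrho\,\bar y/|\bar y|$, where $u_1$ and $\varrho$ depend only on $y_1$ and $|\bar y|$. The azimuthal derivative of $u$ has length $|\varrho|/|\bar y|$. Thus
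\begin{equation*}
\frac{|\bar y|}{|\varrho|}\le\frac{|\nabla u|^2}{\det\nabla u}\in L^4(\Omega_h),
\end{equation*}
because $\nabla u$ and $1/\det\nabla u$ belong to $L^{12}$. We now argue as in \cite{HK}. Since $u\in C^{3/4}(\overline\Omega_h)$, a zero $y_0\in\overline\Omega_h$ of $\varrho$ off the axis would force $|\varrho|^{-4}\ge c|y-y_0|^{-3}$ nearby, which is not integrable. So $\varrho$ has no such zero. It is positive on the clamped end, and therefore everywhere off the axis. But then $\la g,u\ra\le0$ and $\mathcal F(u)\ge0>\mathcal F(w)$, a contradiction.
\end{proof}

By Theorem \ref{main}, the rescaled gradients of all these minimizers are within $Ch$ of $I$ in $L^2(\Omega)$.

\appendix
\section{}

This appendix contains the regularity result used in Section \ref{sec-comp}. It relies on three known theorems. For a bounded Lipschitz domain $D\subset\R^n$ and a function $F$ on $D$, let
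\begin{equation*}
F^*(z)=\sup\{|F(y)|:\ y\in D,\ |y-z|<\Lambda\dist(y,\partial D)\},\qquad z\in\partial D .
\end{equation*}
Different apertures $\Lambda\ge2$ give equivalent norms $\|F^*\|_{L^2(\partial D)}$. For a ball $B$ we write $[F]_{p,B}=(|B|^{-1}\int_B|F|^p)^{1/p}$.

\begin{itemize}
\item[(A)] \emph{The traction problem} (\cite{DKV} in the isotropic case and Verchota in general; see \cite[Theorem 1.1]{GSS}). Let $D\subset\R^3$ and $g\in L^2(\partial D,\R^3)$. If $u\in W^{1,2}(D,\R^3)$ satisfies $\int_D\LL\nabla u:\nabla\varphi=\int_{\partial D}\la g,\varphi\ra$ for all Lipschitz $\varphi$, then
\begin{equation*}
\|(\nabla u)^*\|_{L^2(\partial D)}\le C\big(\|g\|_{L^2(\partial D)}+\|\nabla u\|_{L^2(D)}\big).
\end{equation*}
The last term accounts for rigid displacements. The constant depends only on the ellipticity bounds of $\LL$ and on the size and Lipschitz character of $D$.
\item[(B)] \emph{Gehring's lemma} \cite[Chapter V]{Gi}. If $p>2$ and $[F]_{p,B}\le C[F]_{2,2B}$ whenever $2B$ lies in a given open set, then the same holds with some exponent $\bar p>p$ and another constant, both depending only on $C,p,n$.
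\item[(C)] \emph{Shen's real-variable theorem} \cite[Section 3.2]{Sh}. Let $2<p<\bar p$, $F\in L^2(4B_0)$ and $T\in L^p(4B_0)$. Assume that for each ball $B\subset2B_0$ with $|B|\le c|B_0|$ one has $|F|\le|F_B|+|R_B|$ on $2B$, where
\begin{equation*}
[F_B]_{2,2B}\le C[T]_{2,4B},\qquad[R_B]_{\bar p,2B}\le C\big([F]_{2,4B}+[T]_{2,4B}\big).
\end{equation*}
Then $[F]_{p,B_0}\le C'([F]_{2,4B_0}+[T]_{p,4B_0})$.
\end{itemize}
We also recall the embedding
\begin{equation}\label{embed}
\|F\|_{L^{2n/(n-1)}(D)}\le C\|F^*\|_{L^2(\partial D)} .
\end{equation}
To see it, cover $\{|F|>\lambda\}$ by the balls $B(y,2\dist(y,\partial D))$ centered at its points. Vitali's lemma gives $|\{|F|>\lambda\}|\le C\mathcal H^{n-1}(\{F^*>\lambda\})^{n/(n-1)}$. One then integrates in $\lambda$ and uses Chebyshev's inequality.

\begin{lemma}\label{higher}
Let $Y=(0,3)\times S$, $T\in L^4(Y,\M)$ and $u\in W^{1,2}(Y,\R^3)$. Assume that
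\begin{equation}\label{weak}
\int_Y\LL(\nabla u-T):\nabla\varphi\dd z=0
\end{equation}
for all $\varphi\in W^{1,2}(Y,\R^3)$ vanishing on $\{0,3\}\times S$. Put $K=\|\nabla u\|_{L^2(Y)}+\|T\|_{L^4(Y)}$.
\begin{itemize}
\item[(a)] We have $\|\nabla u\|_{L^4((1,2)\times S)}\le CK$.
\item[(b)] If moreover $u=0$ on $\{0\}\times S$, or if \eqref{weak} holds for all $\varphi$ vanishing on $\{3\}\times S$, then $\|\nabla u\|_{L^3((0,1)\times S)}\le CK$.
\end{itemize}
By reflection, the analogue of {\rm(b)} holds at the other end.
\end{lemma}

\begin{proof}
We first treat $T=0$ on the model sets $D_t=J_t\times S_t$, $0<t\le4$. Here $J_t$ is $(-t,t)$ or $(0,t)$, and $S_t$ is $(-t,t)^2$ or $\{|z_2|<t,\ 0<z_3-\gamma(z_2)<t\}$, with $\gamma$ Lipschitz and $\gamma(0)=0$. The graph of $\gamma$ is traction free. When $J_t=(0,t)$, the face $\{z_1=0\}$ is either traction free or clamped. We call the rest of $\partial D_t$ the cut. Let $u$ be a weak solution in $D_4$ with $\|\nabla u\|_{L^2(D_4)}=1$.

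\smallskip
{\bf Step 1: the reaction on a clamped face is in $L^2$.} We use translations, in the spirit of \cite{Sa}. Let $\chi=\chi_1(z_1)\chi_2(z')$, with $\chi_1$ smooth and $\chi_2$ Lipschitz, be equal to $1$ on $D_3$ and vanish near the cut of $D_4$. Extend $w=\chi u$ by zero to $\R\times S_4$, and put $\varphi=w-w(\cdot-se_1)$ for small $s>0$. Translations preserve the energy, and $\chi\varphi$ is an admissible test function. Hence
\begin{equation*}
\frac12\int Q_3(\nabla\varphi)=\int\LL\nabla w:\nabla\varphi=\int\LL(u\otimes\nabla\chi):\nabla\varphi-\int\LL\nabla u:(\varphi\otimes\nabla\chi)\le Cs .
\end{equation*}
For the last inequality we moved the difference from $\nabla\varphi$ onto $u\otimes\nabla\chi$, whose extension by zero has a $z_1$-derivative in $L^2$.

Since $\varphi=u$ on $(0,s)\times S_3$, the averages $s^{-1}\int_0^s(\LL\nabla u)e_1\dd z_1$ are bounded by $C$ in $L^2(S_3)$. Let $g$ be a weak limit point as $s\to0$. Testing the equation with $\min\{z_1/s,1\}\psi$, we obtain
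\begin{equation*}
\int_{D_3}\LL\nabla u:\nabla\psi=-\int_{S_3}\la g,\psi(0,\cdot)\ra
\end{equation*}
for all Lipschitz $\psi$ vanishing near the cut of $D_3$.

\smallskip
{\bf Step 2: estimates on the model sets.} The cuts are the level sets of a Lipschitz function. By the coarea formula and Lebesgue differentiation, there is $t\in(2,3)$ such that $u$ solves the traction problem in $D_t$ with data bounded by $C$ in $L^2(\partial D_t)$. The data are $(\LL\nabla u)\nu$ on the cut, $-g$ on the clamped face, and zero elsewhere. Now (A) gives $\|(\nabla u)^*\|_{L^2(\partial D_t)}\le C$, and \eqref{embed} with $n=3$ yields
\begin{equation}\label{rh3}
\|\nabla u\|_{L^3(D_1)}\le C .
\end{equation}

Suppose next that $J_t=(-t,t)$. For $|z_1|<1$, the nontangential maximal function of $\nabla u(z_1,\cdot)$ in the planar domain $S_t$ is bounded by the three-dimensional one with a larger aperture. So \eqref{embed} with $n=2$ gives
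\begin{equation*}
\int_{-1}^1\|\nabla u(z_1,\cdot)\|_{L^4(S_1)}^2\dd z_1\le C\|\nabla u\|_{L^2(D_3)}^2 .
\end{equation*}
By difference quotients and the inequalities of Korn and Caccioppoli, $\partial_1u$ is a solution in $D_3$ with $\|\nabla\partial_1u\|_{L^2(D_3)}\le C$. The last estimate therefore applies to $\partial_1u$ as well. Thus $\nabla u$ is bounded in $W^{1,2}((-1,1),L^4(S_1))$, and
\begin{equation}\label{rh4}
\|\nabla u\|_{L^4(D_1)}\le C .
\end{equation}

\smallskip
{\bf Step 3: the inhomogeneous equation.} Let $B_0$ be a ball of small fixed radius, centered in $[1,2]\times\overline S$ in case (a) and in $[0,1]\times\overline S$ in case (b). Set $p=4$ in case (a) and $p=3$ in case (b). We extend $T$ and all gradients by zero outside $Y$.

If $2B\subset4B_0$, then $B\cap Y$ is covered by a bounded number of similar copies of sets $D_1$, of size comparable to $B$, whose enlargements $D_4$ lie in $2B\cap Y$. The rotations involved change $\LL$ but not its ellipticity bounds. By \eqref{rh3} and \eqref{rh4}, every solution $w$ with $T=0$ in $2B\cap Y$ satisfies $[\nabla w]_{p,B}\le C[\nabla w]_{2,2B}$. By (B), this holds with some exponent $\bar p>p$.

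Given a small ball $B\subset2B_0$, consider the admissible test functions which vanish outside $4B$, and let $u_B$ be the solution of \eqref{weak} in this space. Korn's inequality on $Y$ gives $\|\nabla u_B\|_{L^2(Y)}\le C\|T\|_{L^2(4B)}$. The difference $u-u_B$ solves the problem with $T=0$ in $4B\cap Y$. Hence (C) applies with $F=\nabla u$, $F_B=\nabla u_B$ and $R_B=\nabla(u-u_B)$. A finite covering by balls $B_0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi and N.~Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 86 (1984), 125--145.

\bibitem{Ba} J.~M.~Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

\bibitem{BNS} R.~Bauer, S.~Neukamm and M.~Sch\"affner, Derivation of a homogenized bending-torsion theory for rods with micro-heterogeneous prestrain, \emph{J. Elasticity} 141 (2020), 109--145.

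\bibitem{BG} D.~Blanchard and G.~Griso, Decomposition of deformations of thin rods. Application to nonlinear elasticity, \emph{Anal. Appl.} 7 (2009), 21--71; arXiv:1109.2394.

\bibitem{CD} J.~Casado-D\'iaz, Some smoothness results for the optimal design of a two-composite material which minimizes the energy, \emph{Calc. Var. Partial Differential Equations} 53 (2015), 649--673.

\bibitem{CRS} M.~Cicalese, M.~Ruf and F.~Solombrino, On global and local minimizers of prestrained thin elastic rods, \emph{Calc. Var. Partial Differential Equations} 56 (2017), article 115; arXiv:1606.04524.

\bibitem{CRS2} M.~Cicalese, M.~Ruf and F.~Solombrino, Hemihelical local minimizers in prestrained elastic bi-strips, \emph{Z. Angew. Math. Phys.} 68 (2017), article 122.

\bibitem{CDKM} S.~Conti, G.~Dolzmann, B.~Kirchheim and S.~M\"uller, Sufficient conditions for the validity of the Cauchy--Born rule close to $SO(n)$, \emph{J. Eur. Math. Soc.} 8 (2006).

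\bibitem{DKV} B.~Dahlberg, C.~Kenig and G.~Verchota, Boundary value problems for the systems of elastostatics in Lipschitz domains, \emph{Duke Math. J.} 57 (1988), 795--818.

\bibitem{DM} E.~Davoli and M.~G.~Mora, Convergence of equilibria of thin elastic rods under physical growth conditions for the energy density, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 501--524.

\bibitem{FJM} G.~Friesecke, R.~D.~James and S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{GSS} J.~Geng, Z.~Shen and L.~Song, Boundary Korn inequality and Neumann problems in homogenization of systems of elasticity, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 1205--1236; arXiv:1608.07736.

\bibitem{Gi} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

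\bibitem{Gr} G.~Griso, Asymptotic behaviour of curved rods by the unfolding method, \emph{Math. Methods Appl. Sci.} 27 (2004), 2081--2110.

\bibitem{HK} T.~J.~Healey and S.~Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.

\bibitem{KO} R.~V.~Kohn and E.~O'Brien, On the bending and twisting of rods with misfit, \emph{J. Elasticity} 130 (2018), 115--143.

\bibitem{KS} R.~V.~Kohn and P.~Sternberg, Local minimisers and singular perturbations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 69--84.

\bibitem{LS} P.~Ladev\`eze and J.~Simmonds, New concepts for linear beam theory with arbitrary geometry and loading, \emph{Eur. J. Mech. A Solids} 17 (1998), 377--402.

\bibitem{Lo} S.~\L ojasiewicz, Sur le probl\`eme de la division, \emph{Studia Math.} 18 (1959), 87--136.

\bibitem{Mi} A.~Mielke, Saint-Venant's problem and semi-inverse solutions in nonlinear elasticity, \emph{Arch. Ration. Mech. Anal.} 102 (1988), 205--229.

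\bibitem{MM1} M.~G.~Mora and S.~M\"uller, Derivation of the nonlinear bending-torsion theory for inextensible rods by $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 18 (2003), 287--305.

\bibitem{MM2} M.~G.~Mora and S.~M\"uller, Convergence of equilibria of three-dimensional thin elastic beams, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 873--896.

\bibitem{NR} S.~Neukamm and K.~Richter, Derivation of a bending model for rods from finite viscoelasticity, arXiv:2611.04584.

\bibitem{Pa} M.~Pawelczyk, Convergence of equilibria for bending-torsion models of rods with inhomogeneities, arXiv:1707.04521.

\bibitem{Sa} G.~Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{Sh} Z.~Shen, \emph{Lectures on Periodic Homogenization of Elliptic Systems}, arXiv:1710.11257; published as \emph{Periodic Homogenization of Elliptic Systems}, Birkh\"auser, 2018. Section numbers refer to the arXiv version.

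\bibitem{Si} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\end{thebibliography}

\end{document}
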